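\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bfX}{\mathbf{X}_n}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\fa}{\mathrm{fa}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal graph selection and posterior convergence rates\\ for high-dimensional decomposable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hierarchical $G$-Wishart prior of Lee and Cao for a $p$-dimensional Gaussian graphical model with an unknown decomposable graph, given $n$ observations. Their selection theorem allows about $\{n/\log(n\vee p)\}^{1/3}$ edges in total, and its signal condition deteriorates as the number of edges grows. We prove that, for precision matrices with bounded eigenvalues, the posterior selects the true graph as soon as the nonzero partial correlations exceed a constant multiple of $\{\log(n\vee p)/n\}^{1/2}$. No separate condition on the number of edges, the degrees or the cliques of the true graph is needed. When $\log n\lesssim\log p$, no procedure can improve the order of this threshold. If the maximum degree is at most of order $\{n/\log(n\vee p)\}^{1/2}$, the eigenvalue condition can also be removed, and we determine how the threshold then depends on the largest eigenvalue. We further obtain posterior convergence rates under the spectral norm and the matrix $\ell_1$-norm, with matching minimax lower bounds, and show that the posterior can be inconsistent without a signal condition.
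\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that
\begin{equation}\label{model}
X_1,\ldots,X_n\mid\Omega\ \overset{iid}{\sim}\ N_p(0,\Omega^{-1}),
\end{equation}
where the precision matrix $\Omega$ is sparse and $p$ may far exceed $n$. The nonzero off-diagonal entries of $\Omega$ define the conditional independence graph, and we wish to recover both the graph and the matrix. Throughout, $q=n\vee p$.

The frequentist benchmarks are well understood. No method can recover the graph if the nonzero partial correlations may be of smaller order than $(\log p/n)^{1/2}$ \citep{wang2010}, and this order is attained under bounded eigenvalues and a degree condition \citep{ren2015}. Minimax estimation rates are given by \citet{cai2016} and \citet{ren2015}. These results restrict the degrees but not the total number of edges. Less is known about methods that score whole graphs by their likelihood. For example, the consistency theorem of \citet{foygel2010} for the extended BIC over decomposable graphs requires $p\log p=o(n)$.

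In Bayesian work the standard choice is the $G$-Wishart prior on decomposable graphs \citep{dawid1993,roverato2000}, whose marginal likelihood is explicit. Let $s_0$ be the largest number of nonzero entries in a column of the true precision matrix. For a known graph, \citet{banerjee2014} and \citet{xiang2015} obtained the rate $s_0^{5/2}(\log q/n)^{1/2}$ under the matrix $\ell_1$-norm. For an unknown graph, \citet{niu2021} proved selection consistency when $p=O(n^a)$ with $a<1/3$, and \citet{liu2019} derived Frobenius norm rates for $p<n$. Related results for directed graphs assume a known ordering \citep{lee2019} or logarithmic degrees \citep{zhou2023}.

The closest work is that of \citet{leecao}, who allowed $p\gg n$. They proved strong selection consistency for graphs with at most $R_*\lesssim(n/\log q)^{1/3}$ edges. They require each edge to have squared partial correlation at least of order $R_*^3\log q/n$ given every set of at most $3R_*$ variables, and their prior charges a penalty of order $R_*\log q$ per edge. With bounded eigenvalues they deduced the $\ell_1$ rate $s_0^2(\log q/n)^{1/2}$. \citet{sarkar2023} later obtained Frobenius and spectral norm rates, the latter resting on strong selection consistency when the graph is unknown. The bound on the number of edges is severe: at most $2R_*$ variables can have a neighbor, so even an AR(1) model with $p\ge n$ is excluded.

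In this paper we remove that bound and reach the optimal signal strength. Under bounded eigenvalues, partial correlations of order $(\log q/n)^{1/2}$ suffice for strong selection consistency, with a penalty of order $\log q$ per edge (Theorem~\ref{thm:main}). This covers degrees and cliques up to order $n/\log q$, the largest that such a signal permits. A second theorem has no eigenvalue condition and contains the selection theorem of \citet{leecao} up to numerical constants (Theorem~\ref{thm:free}). We then obtain the spectral norm rate $\{(s_0+\log q)/n\}^{1/2}$ and the $\ell_1$ rate $\{s_0(s_0+\log q)/n\}^{1/2}$ (Theorem~\ref{thm:rate}), together with lower bounds (Theorem~\ref{thm:lower}).

Section~\ref{sec:prel} describes the model, the prior and the posterior. Section~\ref{sec:main} states the main results, Section~\ref{sec:sharp} gives two examples concerning the sharpness of the conditions, and Section~\ref{sec:disc} discusses what remains open. The proofs are collected in the Appendix.

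\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $\|A\|$, $\|A\|_F$ and $\|A\|_1=\max_j\sum_i|A_{ij}|$ for the spectral, Frobenius and matrix $\ell_1$-norms. We put $\ip AB=\tr(A^TB)$, and $A\preceq B$ means that $B-A$ is positive semidefinite. For a set $P\subseteq[p]=\{1,\ldots,p\}$, $A_P$ is the principal submatrix indexed by $P$. For a set $M$ of edges, $A[M]$ keeps the entries $(i,j)$ and $(j,i)$ with $\{i,j\}\in M$ and is zero elsewhere. Vectors and matrices indexed by subsets of $[p]$ are padded with zeros when necessary. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

\subsection{Gaussian graphical models}

We identify a graph $G$ on $[p]$ with its edge set. Let $P_G$ be the set of positive definite matrices whose off-diagonal entries vanish outside $G$. The graph is decomposable if every cycle of length at least four has a chord. Equivalently, it has a \emph{perfect ordering}: an ordering of the vertices in which the set $\pa(j)$ of neighbors preceding $j$ is complete for every $j$. Put $a_j=|\pa(j)|$ and $\fa(j)=\pa(j)\cup\{j\}$.

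The following facts are standard \citep[Chapter 5]{lauritzen1996}. If $G$ is decomposable and $\Omega\in P_G$, then regressing variable $j$ on all its predecessors is the same as regressing it on $\pa(j)$. If $\beta_j$ and $\sigma_j^2$ are the coefficient vector and residual variance, then
\begin{equation}\label{chol}
\Omega=LL^T=\sum_{j=1}^pL_jL_j^T,\qquad L_j=(e_j-\beta_j)/\sigma_j ,
\end{equation}
so that $L$ is upper triangular and its column $L_j$ is supported on $\fa(j)$. Let $\bfX=(X_1,\ldots,X_n)^T$, $S=\bfX^T\bfX/n$ and
\[
\ell(\Omega)=\log\det\Omega-\ip S\Omega .
\]
The maximizer $\wh\Omega_G$ of $\ell$ over $P_G$ is given by \eqref{chol} with the least squares coefficients $\wh\beta_j$ and the mean squared residuals $\wh\sigma_j^2$. Its inverse agrees with $S$ on $G$ and on the diagonal, and $\ell(\wh\Omega_G)=-p-\sum_j\log\wh\sigma_j^2$.

For positive definite $K$ and $\Omega$, twice the Kullback--Leibler divergence is
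\[
D(K,\Omega)=\ip{K^{-1}}{\Omega}-\log\det(K^{-1}\Omega)-p .
\]
If $1,\ldots,p$ is a perfect ordering of $G$ and $\sigma^2(j\mid P)$ denotes a conditional variance under $N_p(0,K^{-1})$, then
\begin{equation}\label{proj}
\min_{\Omega\in P_G}D(K,\Omega)=\sum_{j=1}^p\log\frac{\sigma^2(j\mid\pa(j))}{\sigma^2(j\mid 1,\ldots,j-1)} .
\end{equation}

\subsection{Hierarchical $G$-Wishart prior}

Let $\calG$ be any family of decomposable graphs whose cliques have at most $R$ vertices. We use the prior
\[
\pi(G)\propto\binom{p(p-1)/2}{|G|}^{-1}p^{-C_\tau|G|}\,I(G\in\calG),\qquad
\Omega\mid G\sim W_G(\nu,\,g\bfX^T\bfX),
\]
where $W_G(b,B)$ has density proportional to $\det(\Omega)^{(b-2)/2}\exp\{-\ip B\Omega/2\}$ on $P_G$. This law is proper when $b>2$ and the clique submatrices of $B$ are positive definite. The data-dependent scale goes back to \citet{carvalho2009}. The prior of \citet{leecao} is the case in which $\calG$ consists of the decomposable graphs with at most $R_*$ edges. Our main interest is the largest choice of $\calG$, in which only the clique size is bounded.

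\subsection{Posterior}

By conjugacy, $\Omega\mid G,\bfX\sim W_G(n+\nu,(1+g)nS)$. For a complete graph on $r$ vertices, the normalizing constant of the density above is
\[
2^{(b+r-1)r/2}\pi^{r(r-1)/4}\det(B)^{-(b+r-1)/2}\prod_{i=0}^{r-1}\Gamma\Big(\frac{b+i}{2}\Big).
\]
For a decomposable graph it is the product over $j$ of the ratios of these constants for $\fa(j)$ and $\pa(j)$. Substitution gives
\begin{equation}\label{post}
\pi(G\mid\bfX)\propto\pi(G)\Big(\frac g{1+g}\Big)^{|G|}\exp\Big\{\sum_{j=1}^ph(a_j)+\frac n2\ell(\wh\Omega_G)\Big\},
\end{equation}
where $h(a)=\log\Gamma\{(n+\nu+a)/2\}-\log\Gamma\{(\nu+a)/2\}$.

\section{Main results}\label{sec:main}

Let the data follow \eqref{model} with $\Omega=\Omega_0$, and write $\bbP_0$ and $\bbE_0$ for the corresponding probability and expectation. In this section the graph $G_0$ of $\Omega_0$ is decomposable. Let $\bar\Omega_0$ be $\Omega_0$ rescaled to unit diagonal, so that $\bar\Omega_{0,ij}=\Omega_{0,ij}/(\Omega_{0,ii}\Omega_{0,jj})^{1/2}$, and define
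\[
\rho=\min_{\{i,j\}\in G_0}|\bar\Omega_{0,ij}|,\qquad\Lambda=\|\bar\Omega_0\|,\qquad s_0=\max_j\sum_iI(\Omega_{0,ij}\ne0),
\]
with $\rho=1$ if $G_0$ is empty. Thus $\rho$ is the smallest absolute value of a nonzero partial correlation given all other variables. These quantities may vary with $n$. We use the following conditions.

\medskip
\noindent{\bf(A1)} $\epsilon_0\le\lambda_{\min}(\Omega_0)\le\lambda_{\max}(\Omega_0)\le\epsilon_0^{-1}$ for a constant $\epsilon_0>0$.

\noindent{\bf(A2)} $\rho^2\ge C_\beta\,\alpha\Lambda^2\log q/n$.

\noindent{\bf(P)} $\nu>2$ and $C_\tau\ge0$ are fixed, $g=q^{-\alpha}$ with $\alpha\ge14$, and $2\le R\le c_0n/\log q$.
\medskip

The exponent $\alpha$ may depend on $n$, but the natural choice is a constant. For constant $\alpha$ and under (A1), condition (A2) says only that the nonzero entries of $\Omega_0$ are at least a constant times $(\log q/n)^{1/2}$ in absolute value. Partial correlations given smaller sets of variables are allowed to vanish. Since $s_0\rho^2\le\max_j(\bar\Omega_0^2)_{jj}\le\Lambda$ and $\Lambda\ge1$, condition (A2) implies
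\begin{equation}\label{auto}
s_0\le\frac{n}{C_\beta\log q}.
\end{equation}
Hence $G_0\in\calG$ holds automatically if $C_\beta\ge1/c_0$ and $\calG$ consists of all decomposable graphs with cliques of size at most $c_0n/\log q$. This prior requires no knowledge of the sparsity.

\subsection{Graph selection properties of posteriors}

\begin{theorem}[Strong graph selection consistency]\label{thm:main}
There are constants $c_0,C_\beta>0$, depending only on $\epsilon_0$ and $C_\tau$, such that if (A1), (A2) and (P) hold and $G_0\in\calG$, then
\[
\pi(G=G_0\mid\bfX)\overset{p}{\longrightarrow}1\qquad\text{as }n\to\infty .
\]
\end{theorem}

For example, the AR(1) model with covariances $0.5^{|i-j|}$ is covered whenever $\log p$ is at most a small multiple of $n$. In general $G_0$ may have order $pn/\log q$ edges, compared with $(n/\log q)^{1/3}$ in \citet[Theorem 3.3]{leecao}.

For constant $\alpha$ and $\log n\lesssim\log p$, the order of the threshold cannot be improved by any method \citep[see][]{wang2010}. Indeed, consider the $p(p-1)/2$ matrices $I+\rho(e_ie_j^T+e_je_i^T)$ with $\rho^2=\log p/n\le1/4$. The law of the sample under each of them has Kullback--Leibler divergence at most $(4/3)\log p$ from its law under $I$. By Fano's inequality, every graph estimator errs with probability at least $1/3-o(1)$ for one of them.

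The proofs of \citet{niu2021} and \citet{leecao} join a competing graph $G$ to $G_0$ through a decomposable supergraph of both, which may have very many edges. We compare the two graphs directly, with an error proportional to the number of edges in which they differ. There are three ingredients.
\begin{enumerate}
\item A likelihood ratio inequality holds conditionally on $\wh\Omega_{G_0}$ (Lemma~\ref{lem:cond}). It removes the noise in all the parameters of $G_0$, however many there are.
\item Every $\Omega\in P_G$ differs from $\wh\Omega_{G_0}$ by a sum of clique-supported terms with controlled trace, plus a remainder with controlled Frobenius norm (Lemma~\ref{lem:dec}). This needs no bound on $\|\Omega\|$ or on the degrees of $G$.
\item The entrywise bias of $\wh\Omega_{G_0}$ can be of order $s_0/n$, which may exceed $\rho$. Decomposability of $G$ controls its total effect on the edges that $G$ omits (Lemma~\ref{lem:bias}).
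\end{enumerate}

Our next result replaces (A1) by a degree condition.

\medskip
\noindent{\bf(B1)} $s_0^2\le n/(C_\beta\,\alpha\log q)$.

\begin{theorem}[Selection consistency without bounded eigenvalues]\label{thm:free}
There are constants $c_0,C_\beta>0$, depending only on $C_\tau$, such that if (B1), (A2) and (P) hold and $G_0\in\calG$, then $\pi(G=G_0\mid\bfX)\overset{p}{\longrightarrow}1$ as $n\to\infty$.
\end{theorem}

Here $\Omega_0$ may be arbitrarily close to singular. Applying the Cauchy--Schwarz inequality to each term of \eqref{chol} shows that $\Lambda$ is at most the size of the largest clique of $G_0$. In particular, $\Lambda\le2$ for every tree.

In the setting of \citet[Theorem 3.3]{leecao} we therefore have $s_0\le R_*+1$, $\Lambda^2\lesssim R_*$ and $\alpha\asymp R_*$. At most $2R_*$ vertices have neighbors, so their signal condition includes $\rho^2\gtrsim R_*^3\log q/n$, which in turn forces $R_*^3\lesssim n/\log q$. Thus their assumptions imply (A2) and (B1) up to the values of the constants. Theorem~\ref{thm:free} also shows that their growing exponent $\alpha$ and their upper bound on the partial correlations are unnecessary.

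\subsection{Posterior convergence rate for precision matrices}

Let $\eta_n=\{(s_0+\log q)/n\}^{1/2}$, and let $\wh G$ be a posterior mode.

\begin{theorem}[Posterior convergence rate]\label{thm:rate}
Under the conditions of Theorem~\ref{thm:main}, there is a constant $C_1$ depending only on $\epsilon_0$ such that
\[
\bbE_0\,\pi\big(\|\Omega-\Omega_0\|\le C_1\eta_n\ \text{ and }\ \|\Omega-\Omega_0\|_1\le C_1\sqrt{s_0}\,\eta_n\ \big|\ \bfX\big)\longrightarrow1 .
\]
The estimator $\bbE^\pi(\Omega\mid\wh G,\bfX)$ satisfies the same two bounds with $\bbP_0$-probability tending to one.
\end{theorem}

The $\ell_1$ rate improves that of \citet[Theorems 3.4 and 3.5]{leecao} by a factor of order at least $s_0$. To state a lower bound, let $\mathcal U(s)$ be the class of matrices $\Omega_0$ with eigenvalues in $[1/2,3/2]$ whose graph is a forest, and for which $s_0\le s$ and $\rho\ge1/(8\sqrt s)$.

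\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $p$ be sufficiently large, $2\le s\le p$ and $s+\log p\le n$. Then
\[
\inf_{\wh\Omega}\sup_{\Omega_0\in\mathcal U(s)}\bbP_0\bigg(\|\wh\Omega-\Omega_0\|\ge c\sqrt{\frac{s+\log p}{n}}\bigg)\ge\frac12 .
\]
The same holds for the matrix $\ell_1$-norm with the threshold $c\{s(s+\log p)/n\}^{1/2}$.
\end{theorem}

For constant $\alpha$, the members of $\mathcal U(s)$ satisfy (A1) and (A2) for all $s$ up to a constant multiple of $n/\log q$. So if $\log n\lesssim\log p$, both rates in Theorem~\ref{thm:rate} are minimax throughout this range. The $\ell_1$ rate can be smaller than the familiar $s_0(\log p/n)^{1/2}$ of \citet{cai2016}, whose parameter spaces allow edges too weak to be located.

\section{Sharpness of the conditions}\label{sec:sharp}

In this section (P) holds with $c_0$ sufficiently small, and $\calG$ consists of all decomposable graphs with cliques of size at most $R$.

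\subsection{Example I: The largest eigenvalue}

Let $A$ and $B$ be disjoint sets of $t$ vertices, with $2t\le R$. Let $\Omega_0$ have unit diagonal, off-diagonal entries $a$ within $A$ and within $B$, entries $\rho$ between $A$ and $B$, and zeros elsewhere, where $0<2\rho\le a\le1/2$. Then $\Lambda=1-a+(a+\rho)t$.

\begin{proposition}\label{prop:Lambda}
If $\rho^2\le\alpha\Lambda^2\log q/(20n)$, then $\bbP_0\{\pi(G_0\mid\bfX)\le1/q\}\ge4/5$ for all large $n$.
\end{proposition}

Within the range (B1), one may take equality in this bound on $\rho$ and vary $a$ so that $\Lambda$ has any order between $1$ and $s_0$. Hence the factor $\alpha\Lambda^2$ in (A2) has the correct order for this posterior.

\subsection{Example II: Weak edges and non-decomposable graphs}

Let $G_c$ be a cycle through all $p$ vertices, and let $G_1$ be its zigzag triangulation, which has maximum degree four. Let $\Omega_0$ have unit diagonal, entries $1/4$ on $G_c$, entries $\vartheta\in[0,1/p]$ on $G_1\setminus G_c$, and zeros elsewhere.

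\begin{proposition}\label{prop:cycle}
If $p\ge n$ and $R\ge3$, then $\pi(G\supseteq G_c\mid\bfX)\overset p\longrightarrow0$. Consequently $\pi(\|\Omega-\Omega_0\|\ge1/4\mid\bfX)\overset p\longrightarrow1$.
\end{proposition}

For $\vartheta>0$ the true graph is decomposable, $s_0\le5$ and (A1) holds. Thus (A2) cannot be dropped from Theorem~\ref{thm:rate}, even if only consistency is sought. For $\vartheta=0$ the true graph is the cycle. \citet{niu2021} showed that in moderate dimensions the posterior concentrates on the minimal triangulations of a non-decomposable graph, and \citet{leecao} asked whether this persists in high dimensions. It does not once the number of edges is unrestricted.

\section{Discussion}\label{sec:disc}

Under bounded eigenvalues, our results determine the order of the selection threshold and of both estimation rates. Without (A1) they are incomplete. We have not been able to decide whether (A2) alone suffices when $\bar\Omega_0$ is badly conditioned and, at the same time, $s_0^2\log q\gg n$. In the proof of Theorem~\ref{thm:main}, the condition number enters only through \eqref{noise}. We have also not optimized the constants, including the bound $\alpha\ge14$.

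A second question concerns the restriction to decomposable graphs. Proposition~\ref{prop:cycle} shows that it has a statistical cost, because the prior penalizes fill-in edges as heavily as edges that carry signal. It would be useful to know whether a prior that penalizes only the latter attains minimax rates without a signal condition. Lemma~\ref{lem:unif}(ii) may help here, since it does not require the competing graph to be decomposable.

\appendix

\section{Auxiliary results}

Throughout the Appendix, $n$ is sufficiently large and (P) holds with $c_0$ sufficiently small. We write
\[
K=\wh\Omega_{G_0}=\wh L\wh L^T,\qquad\wh\Sigma=K^{-1},\qquad\Xi=S-\wh\Sigma ,
\]
where $\wh L$ is as in \eqref{chol} for a perfect ordering of $G_0$. The matrix $\Xi$ vanishes on $G_0$ and on the diagonal, so
\begin{equation}\label{basic}
\ell(\Omega)-\ell(K)=-D(K,\Omega)-\ip\Xi{\Omega-K}.
\end{equation}

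\begin{lemma}\label{lem:ratio}
Let $G,G'\in\calG$, $k=|G\setminus G'|$ and $m=|G'\setminus G|$. Then
\[
\frac{\pi(G\mid\bfX)}{\pi(G'\mid\bfX)}\le q^{-(\alpha-3)k+(\alpha+C_\tau+3)m}\exp\Big[\frac n2\big\{\ell(\wh\Omega_G)-\ell(\wh\Omega_{G'})\big\}\Big].
\]
\end{lemma}

\begin{proof}
We have $\pi(G)/\pi(G')\le q^{2(k+m)+C_\tau m}$ and $\{g/(1+g)\}^{k-m}\le q^{-\alpha k+(\alpha+1)m}$. Let $a_j$ and $a_j'$ refer to perfect orderings of $G$ and $G'$. By \eqref{post}, it remains to show that $\sum_jh(a_j)-\sum_jh(a'_j)\le k\log q$. The function $h$ is increasing and concave, because the digamma function is. Also $h(1)-h(0)\le\log q$, because $\Gamma(3/2)\le\Gamma(x+1/2)/\Gamma(x)\le\sqrt x$ for $x\ge1$.

Take an arbitrary ordering of the vertices, and let $b_j$ count the $G'$-neighbors preceding $j$. We claim that $\sum_jh(b_j)\le\sum_jh(a_j')$. Let $v$ be the last vertex in the perfect ordering of $G'$. Its $a_v'$ neighbors form a complete set. So, in the arbitrary ordering, the $i$th neighbor of $v$ to follow $v$ has at least $b_v+i$ preceding neighbors. By concavity, deleting $v$ lowers $\sum_jh(b_j)$ by at most
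\[
h(b_v)+\sum_{i=1}^{a_v'-b_v}\{h(b_v+i)-h(b_v+i-1)\}=h(a_v'),
\]
and the claim follows by induction on $p$.

Apply the claim to the perfect ordering of $G$. Then $a_j\le b_j+k_j$, where $k_j$ counts the edges of $G\setminus G'$ with later endpoint $j$. Hence $h(a_j)\le h(b_j)+k_j\log q$, and $\sum_jk_j=k$.
\end{proof}

For nested decomposable models, the likelihood ratio is a product of independent beta variables \citep{porteous1989}, which \citet{foygel2010} used to handle supergraphs of $G_0$. The next two lemmas provide a substitute for arbitrary competitors. They use only that $G_0\in\calG$ and $\Omega_0\in P_{G_0}$.

\begin{lemma}\label{lem:cond}
Let $n'=n-R$. For every positive definite $\Omega$, which may depend on $K$,
\[
\bbE_0\Big(\exp\Big[\frac{n'}2\{\ell(\Omega)-\ell(K)\}\Big]\ \Big|\ K\Big)\le1 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the conditional law.} Label the vertices by the perfect ordering of $G_0$, and let $x_j\in\bbR^n$ be the $j$th column of $\bfX$. Put $T_j=(\wh\beta_j,\wh\sigma_j)$ and $\zeta_j=\bfX\wh L_j/\sqrt n$, which is the residual vector of the $j$th regression scaled to unit length. Given $x_1,\ldots,x_{j-1}$, the vector $\zeta_j$ is independent of $T_j$ and uniform on the unit sphere of $\{x_i:i\in\pa(j)\}^\perp$. The conditional law of $T_j$ depends on $x_1,\ldots,x_{j-1}$ only through $S_{\pa(j)}$, which is a function of $T_1,\ldots,T_{j-1}$ because $\pa(j)$ is complete.

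The joint law thus factors into kernels for $T_j$ given $(T_i)_{i<j}$ and kernels for $\zeta_j$ given $(T_i,\zeta_i)_{i<j}$. Conditioning on $K$ is the same as conditioning on all the $T_j$. Therefore, given $K$ and $\zeta_1,\ldots,\zeta_{j-1}$, the vector $\zeta_j$ is uniform on the unit sphere of a subspace of dimension $n-a_j\ge n'+1$.

\emph{Step 2: an inequality on the sphere.} If $\zeta$ is uniform on the unit sphere of a subspace of dimension $d\ge n'+1$, then for all $w\in\bbR^n$ and $s>0$,
\begin{equation}\label{sphere}
\bbE\exp(n'w^T\zeta)\le\exp\Big\{\frac{n'}2\Big(\frac{\|w\|^2}s+s-1-\log s\Big)\Big\}.
\end{equation}
This is an integrated form of a Bessel ratio bound of the kind in \citet{amos1974}, and we prove it directly. By projection we may assume that $w$ lies in the subspace. A coordinate $\tau$ of $\zeta$ has density proportional to $(1-\tau^2)^{(d-3)/2}$. Let $\phi(r)=\log\bbE e^{n'r\tau}/n'$ for $r\ge0$, and let $\bbE_r$ denote expectation after tilting by $e^{n'r\tau}$. Integration by parts gives $(d-1)\bbE_r\tau=n'r\,\bbE_r(1-\tau^2)$. Since $\phi'(r)=\bbE_r\tau$, we obtain $0\le\phi'(r)\le r\{1-\phi'(r)^2\}$.

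The function $\psi(r)=\min_{s>0}(r^2/s+s-1-\log s)/2$ has $\psi(0)=0$, and its minimizer satisfies $s^2-s=r^2$. Thus $\psi'(r)=r/s=r\{1-\psi'(r)^2\}$. As $y\mapsto y-r(1-y^2)$ is increasing on $[0,\infty)$, we get $\phi'\le\psi'$, which proves \eqref{sphere}.

\emph{Step 3: induction.} Write $\Omega=\wh LB\wh L^T$ and $\Phi_j=(\zeta_i^T\zeta_l)_{i,l\le j}$. Then $\ell(\Omega)-\ell(K)=f_p(B)$, where $f_j(B)=\log\det B-\ip{\Phi_j}B+j$. Partition a positive definite $j\times j$ matrix as $B=\left(\begin{smallmatrix}B'&b\\b^T&s\end{smallmatrix}\right)$ and put $w=\sum_{i<j}b_i\zeta_i$. Then
\[
f_j(B)=f_{j-1}(B'-bb^T/s)-2w^T\zeta_j-\big(\|w\|^2/s+s-1-\log s\big).
\]
By \eqref{sphere}, integrating out $\zeta_j$ bounds $\exp\{n'f_j(B)/2\}$ by $\exp\{n'f_{j-1}(B'-bb^T/s)/2\}$. The Schur complement is again positive definite and depends only on $K$, so we may iterate down to $f_0=0$.
\end{proof}

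\begin{lemma}\label{lem:unif}
With probability tending to one, the following statements hold.
\begin{enumerate}
\item[(i)] If $v$ has at most $r\le R$ nonzero coordinates, then $|v^T\Xi v|\le C(r\log q/n)^{1/2}\,v^T\wh\Sigma v$. Moreover, $\ip{\wh\Sigma}{\wh\Omega_G}\le2p$ for all $G\in\calG$.
\item[(ii)] For every graph $H\supseteq G_0$ and every $\Omega\in P_H$ with $\ip{\wh\Sigma}\Omega\le2p$,
\[
\ell(\Omega)-\ell(K)\le13\,|H\setminus G_0|\log q/n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We argue conditionally on $K$, and note that $n'\ge0.95n$.

(i) Let $v^T\wh\Sigma v=1$ and $|t|\le1/2$. Then
\[
\ell(K+tvv^T)-\ell(K)=\log(1+t)-t-tv^T\Xi v\ge-t^2-tv^T\Xi v .
\]
Lemma~\ref{lem:cond} with $t=\pm x/2$ gives $\bbP_0(|v^T\Xi v|>x\mid K)\le2e^{-n'x^2/8}$ for $0<x\le1$. There are at most $p^r$ supports of size $r$, and for each the unit sphere of $\wh\Sigma$ has a $1/4$-net with at most $9^r$ points. A union bound proves the first statement. For small $c_0$ it yields $v^T\wh\Sigma v\le2v^TSv$. The second statement follows because $\wh\Omega_G$ is a sum of $p$ terms $vv^T$, each with $v^TSv=1$ and at most $R$ nonzero coordinates.

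(ii) Let $k=|H\setminus G_0|$. The case $k=0$ is the definition of $K$, so let $k\ge1$. Give the symmetric matrices supported on $H$ and the diagonal the norm $\|B\|_*=\|\wh L^{-1}B\wh L^{-T}\|_F$. Take the quotient by those supported on $G_0$ and the diagonal, which is a $k$-dimensional normed space. The functional $\ip\Xi\cdot$ is well defined on the quotient, and its norm is at most $\|\wh L^T\Xi\wh L\|_F=\|\Phi_p-I\|_F\le p$.

The matrices under consideration satisfy $\|\Omega\|_*\le\ip{\wh\Sigma}\Omega\le2p$. They can therefore be divided into at most $(1+8np^2)^k\le(9q^3)^k$ cells of diameter at most $1/(np)$ in the quotient. In each cell choose $\Omega_*$ minimizing $D(K,\cdot)$ to within $1/n$. These choices depend on the data only through $K$. By \eqref{basic}, $\ell(\Omega)\le\ell(\Omega_*)+2/n$ throughout the cell. By Lemma~\ref{lem:cond},
\[
\bbP_0\{\ell(\Omega_*)-\ell(K)>12k\log q/n'\mid K\}\le q^{-6k}.
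\]
There are at most $q^{2k}$ choices of $H$, so the total failure probability is at most $\sum_{k\ge1}(9/q)^k\to0$. Finally, $12k\log q/n'+2/n\le13k\log q/n$.
\end{proof}

The next lemma is deterministic. Its proof stops a growing matrix by spectral projections. This device is borrowed from the construction of \citet{cuculescu1971} for noncommutative martingales, and we run it along the elimination forest of the graph.

\begin{lemma}\label{lem:dec}
Let $G$ be decomposable, let $\Omega\in P_G$, and let $K'$ be any positive definite matrix with $\|K'\|\le\lambda$. Then $\Omega-K'=Z+F$, where $Z=\sum_lz_lz_l^T$, each $z_l$ is supported on a complete subset of $G$, and
\[
\tr Z\le2\lambda D(K',\Omega),\qquad\|F\|_F\le10\lambda D(K',\Omega)^{1/2}.
\]
In particular, $\|K'[M]\|_F\le10\lambda D(K',\Omega)^{1/2}$ for every edge set $M$ disjoint from $G$.
\end{lemma}

\begin{proof}
By scaling, assume that $\lambda=1$. Label the vertices by a perfect ordering of $G$. Write $\Omega=UU^T$ and $K'=LL^T$ with $U$ and $L$ upper triangular with positive diagonals, and put $\delta=\|U-L\|_F$. Since $x^2-1-2\log x\ge(x-1)^2$ and $\|L\|\le1$,
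\begin{equation}\label{delta}
D(K',\Omega)=\|L^{-1}U\|_F^2-p-2\sum_j\log(L^{-1}U)_{jj}\ge\|L^{-1}U-I\|_F^2\ge\delta^2 .
\end{equation}

\emph{The forest.} Attach each $j$ with $\pa(j)\ne\emptyset$ to $j^-=\max\pa(j)$. Let $V_k$ consist of $k$ and its descendants in the resulting forest. Completeness of $\pa(j)$ gives
\begin{equation}\label{climb}
k\in\pa(j)\quad\Longrightarrow\quad k=j^-\ \text{ or }\ k\in\pa(j^-).
\end{equation}
Let $u_k^T$ be the $k$th row of $U$. By \eqref{chol}, $U_{kj}\ne0$ only if $k\in\fa(j)$. Iterating \eqref{climb} shows that $u_k$ is supported on $V_k$.

\emph{The construction.} We grow a matrix $\Psi$, starting from zero and keeping $0\preceq\Psi\preceq2I$. At each time, let $Q$ be the orthogonal projection onto $\ker(2I-\Psi)$. There are $p$ stages of unit duration, taken in the order $k=p,p-1,\ldots,1$. During stage $k$,
\[
\frac{d\Psi}{dt}=(I-Q)u_ku_k^T(I-Q).
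\]
This increment annihilates the range of $Q$. So $\Psi$ moves linearly until a further eigenvalue reaches $2$, at which time $Q$ is enlarged, and this happens at most $p$ times. Let $v_1,\ldots,v_r$ be the orthonormal vectors successively added to the range of $Q$, and let $m_l$ be the stage at which $v_l$ is added.

We claim that the increments in stage $k$ are supported on $V_k\times V_k$. For $k'>k$, the set $V_{k'}$ is contained in $V_k$ or disjoint from it. By induction, $\Psi$ and $Q$ are therefore block diagonal with respect to $V_k$ and its complement throughout stage $k$, and $(I-Q)u_k$ is supported on $V_k$. This proves the claim. Only the block $V_k$ changes during stage $k$, so $v_l$ is supported on $V_{m_l}$.

Let $\theta_{kl}\in[0,1]$ be the fraction of stage $k$ during which $v_l$ lies in the range of $Q$. Let $y_k$ be the average of $(I-Q)u_k$ over stage $k$, and let $Y$ have rows $y_k^T$. Then
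\[
U=Y+\sum_lz_lv_l^T,\qquad (z_l)_k=\theta_{kl}\,u_k^Tv_l .
\]
By Jensen's inequality, $Y^TY=\sum_ky_ky_k^T$ is dominated by the final value of $\Psi$. Hence $\|Y\|\le\sqrt2$.

\emph{The supports.} If $k>m_l$, then $\theta_{kl}=0$. If $k<m_l$ and $u_k^Tv_l\ne0$, then $k\in\pa(j)$ for some $j\in V_{m_l}$. Applying \eqref{climb} along the path from $j$ to $m_l$ gives $k\in\pa(m_l)$. Thus $z_l$ is supported on the complete set $\fa(m_l)$.

\emph{The norms.} At the end of the construction, $2=v_l^T\Psi v_l=\sum_k(1-\theta_{kl})(u_k^Tv_l)^2$. Therefore
\[
2+\|z_l\|^2\le\|Uv_l\|^2\le2\|Lv_l\|^2+2\|(U-L)v_l\|^2\le2+2\|(U-L)v_l\|^2 .
\]
Put $Z=\sum_lz_lz_l^T=(U-Y)(U-Y)^T$. Summing over $l$ gives $\tr Z=\|U-Y\|_F^2\le2\delta^2$, and hence $\|Y-L\|_F\le(1+\sqrt2)\delta$. Finally,
\[
F=\Omega-K'-Z=(Y-L)Y^T+L(Y-L)^T+Y(U-Y)^T+(U-Y)Y^T
\]
satisfies $\|F\|_F\le(1+\sqrt2)^2\delta+4\delta\le10\delta$. Now use \eqref{delta}. The last assertion holds because $\Omega$ and $Z$ vanish on $M$.
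\end{proof}

For $P\subseteq[p]$, let $\Pi_P=(\wh\Sigma_P)^{-1}$, padded with zeros. If $P\subseteq P'$, then $0\preceq\Pi_P\preceq\Pi_{P'}\preceq K$, and $\Pi_{P'}-\Pi_P$ has rank $|P'\setminus P|$. Using the perfect ordering of $G_0$, define
\[
\wt K=\frac1n\sum_{j=1}^p\big\{(n-a_j-2)\wh L_j\wh L_j^T-\Pi_{\pa(j)}\big\}.
\]
This is the unbiased estimator of \citet{wiesel2010}, written in regression form.

Let $\nb_0(v)$ consist of $v$ and its neighbors in $G_0$. In the perfect ordering this set consists of $\fa(v)$, followed by the vertices $j$ with $v\in\pa(j)$. Each such $j$ has $\pa(j)\subseteq\nb_0(v)$. Successive regression within $\nb_0(v)$ therefore gives
\[
\Pi_{\nb_0(v)}=\Pi_{\pa(v)}+\wh L_v\wh L_v^T+\sum_{j:\,v\in\pa(j)}\wh L_j\wh L_j^T .
\]
Summing over $v$, we obtain
\begin{equation}\label{Ktilde}
\wt K=\Big(1-\frac1n\Big)K-\frac1n\sum_{v=1}^p\Pi_{\nb_0(v)} .
\end{equation}

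\begin{lemma}\label{lem:bias}
Suppose that $\|K\|\le\lambda$ and $s_0\le n$. Let $G\in\calG$, $M=G_0\setminus G$, $m=|M|$ and $k=|G\setminus G_0|$. Then, for every $\Omega\in P_G$,
\[
\|\wt K[M]\|_F\le20\lambda D(K,\Omega)^{1/2}+2\lambda\{(k+m)/n\}^{1/2}.
\]
\end{lemma}

\begin{proof}
In this proof $\pa(j)$ refers to a perfect ordering of $G$, and $\nb(v)$ consists of $v$ and its neighbors in $G$. Write $D=D(K,\Omega)$. Let $d_j\ge0$ be the $j$th term of \eqref{proj}, so that $\sum_jd_j\le D$. We use the following consequence of the Cauchy--Schwarz inequality: if each entry is nonzero in at most $t$ of the matrices $B_v$, then $\|\sum_vB_v\|_F^2\le t\sum_v\|B_v\|_F^2$.

A pair in $M$ lies in $\nb_0(v)$ for at most $s_0$ vertices $v$. It lies in $\nb(v)$ for at most $R$ vertices $v$, because the common neighbors of two nonadjacent vertices of a decomposable graph form a complete set.

Apply \eqref{proj} to the precision matrix $\Pi_{\nb(v)}$ and the subgraph of $G$ induced on $\nb(v)$. The vertices of $\fa(v)$ come first and contribute zero. Every other vertex $j$ of $\nb(v)$ has $v\in\pa(j)\subseteq\nb(v)$. It contributes at most $d_j$, since the numerator in \eqref{proj} is unchanged and the denominator can only increase. Lemma~\ref{lem:dec} gives $\|\Pi_{\nb(v)}[M]\|_F^2\le100\lambda^2\sum_{j:\,v\in\pa(j)}d_j$. Each $j$ occurs for at most $R$ vertices $v$, so
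\[
\Big\|\sum_v\Pi_{\nb(v)}[M]\Big\|_F\le10\lambda R\sqrt D .
\]
Let $I_v=\nb_0(v)\cap\nb(v)$. The matrices $\Pi_{\nb_0(v)}-\Pi_{I_v}$ have norm at most $\lambda$, and their ranks sum to $2m$. The matrices $\Pi_{\nb(v)}-\Pi_{I_v}$ have norm at most $\lambda$, and their ranks sum to $2k$. Hence
\[
\Big\|\sum_v(\Pi_{\nb_0(v)}-\Pi_{\nb(v)})[M]\Big\|_F\le\lambda\sqrt{2s_0m}+\lambda\sqrt{2Rk}\le2\lambda\sqrt{n(k+m)} .
\]
Substitute these two bounds and $\|K[M]\|_F\le10\lambda\sqrt D$ into \eqref{Ktilde}, and use $R\le n$.
\end{proof}

\begin{lemma}\label{lem:est}
Suppose that $\Omega_0$ has unit diagonal and that $s_0\log q\le cn$ with $c$ sufficiently small. With probability tending to one,
\begin{enumerate}
\item[(i)] $(S_{\pa(j)})^{-1}\preceq2(\Omega_0)_{\pa(j)}$ for all $j$, in the perfect ordering of $G_0$;
\item[(ii)] $\|K-\Omega_0\|\le C\Lambda\eta_n$;
\item[(iii)] $\max_{a,b}|\wt K_{ab}-\Omega_{0,ab}|\le C(\log q/n)^{1/2}$.
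\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma_0=\Omega_0^{-1}$. By chi-square tail bounds and a net argument, $S_{\pa(j)}\succeq(\Sigma_0)_{\pa(j)}/2$ for all $j$, except with probability $pe^{-c'n}$ for a universal $c'>0$. Since $\{(\Sigma_0)_P\}^{-1}\preceq(\Omega_0)_P$ for every $P$, this proves (i).

Write $\Omega_0=LL^T$ as in \eqref{chol}. The rows of $L$ have unit length, and $\|L\|^2=\Lambda$. Put $\delta_j=(\wh\beta_j-\beta_j)/\sigma_j$ and $\chi_j=n\wh\sigma_j^2/\sigma_j^2$, so that
\[
\wh L_j=(n/\chi_j)^{1/2}(L_j-\delta_j).
\]
Given $x_1,\ldots,x_{j-1}$, the variables $\delta_j\sim N(0,\Pi_{\pa(j)}/n)$ and $\chi_j\sim\chi^2_{n-a_j}$ are independent. Let $w_j=(n-a_j-2)/\chi_j$. With probability tending to one,
\begin{equation}\label{chi}
\max_j|w_j-1|\le C(\log q/n)^{1/2},\qquad\max_j|n/\chi_j-1|\le C\eta_n .
\end{equation}
Below we replace $\delta_j$ and $\Pi_{\pa(j)}$ by zero if (i) fails for $j$, an event determined by $x_1,\ldots,x_{j-1}$. We also replace $w_j$ by $\min(w_j,2)$. With probability tending to one, this changes nothing.

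(ii) We use Theorem 3.1 of \citet{bandeira2016}, which implies the following. If a $p\times p$ matrix has independent $N(0,1)$ entries on a fixed pattern with at most $s$ positions in each row and column, and zeros elsewhere, then its expected spectral norm is at most $C(\sqrt s+\sqrt{\log p})$.

Let $\Delta$ have columns $\delta_j$. The conditional covariance of $\delta_j$ is at most $(2\Lambda/n)I_{\pa(j)}$. Using independent randomness, add to each $\delta_j$ a centered Gaussian vector with the complementary conditional covariance. The resulting matrix $\Delta^+$ has independent $N(0,2\Lambda/n)$ entries on $\{(i,j):i\in\pa(j)\}$, and $\bbE(\Delta^+\mid\bfX)=\Delta$. Jensen's inequality and Gaussian concentration give, for $t>0$,
\[
\bbE e^{t\|\Delta\|}\le\bbE e^{t\|\Delta^+\|}\le\exp\big(Ct\sqrt\Lambda\,\eta_n+t^2\Lambda/n\big).
\]
Thus $\|\Delta\|\le C\sqrt\Lambda\,\eta_n$ with probability at least $1-1/q$. Now (ii) follows from \eqref{chi} and $K=(L-\Delta)\diag(n/\chi_j)(L-\Delta)^T$.

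(iii) We have
\begin{align*}
\wt K-\Omega_0={}&\sum_j(w_j-1)\big(L_jL_j^T+\Pi_{\pa(j)}/n\big)-\sum_jw_j\big(L_j\delta_j^T+\delta_jL_j^T\big)\\
&+\sum_jw_j\big(\delta_j\delta_j^T-\Pi_{\pa(j)}/n\big).
\end{align*}
Fix an entry $(a,b)$. By (i), the entries of $\Pi_{\pa(j)}$ are at most $2$ in absolute value. Also, $a\in\pa(j)$ for at most $s_0$ values of $j$. So the first sum is at most $(1+2s_0/n)\max_j|w_j-1|$ in absolute value.

For the other sums, reveal $\chi_j$ before $\delta_j$ at each step. The second sum consists of two martingales with conditionally Gaussian increments, each with total conditional variance at most $8/n$. The third is a martingale with at most $s_0$ nonzero increments, each conditionally subexponential with norm at most $C/n$. By the Gaussian and Bernstein tail bounds, these sums are at most $C(\log q/n)^{1/2}$ and $C\{(s_0\log q)^{1/2}+\log q\}/n$ in absolute value, except with probability $q^{-3}$. A union bound over $(a,b)$ completes the proof.
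\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{post}, rescaling the variables does not change $\pi(G\mid\bfX)$. We may therefore assume that $\Omega_0=\bar\Omega_0$. By \eqref{auto}, Lemma~\ref{lem:est} applies and $\eta_n^2\le2/C_\beta$. We work on the events of Lemmas~\ref{lem:unif} and~\ref{lem:est}. For large $C_\beta$, they give
\begin{equation}\label{good}
\|K\|\le\lambda:=2\Lambda,\qquad\max_{a,b}|\wt K_{ab}-\Omega_{0,ab}|\le\rho/4 .
\end{equation}
For $G\in\calG\setminus\{G_0\}$, let $N=G\setminus G_0$, $M=G_0\setminus G$, $k=|N|$ and $m=|M|$. It suffices to prove that
\begin{equation}\label{goal}
\pi(G\mid\bfX)/\pi(G_0\mid\bfX)\le q^{-3(k+m)}.
\end{equation}
Indeed, at most $q^{2t}$ graphs have $k+m=t$, so \eqref{goal} yields $\pi(G\ne G_0\mid\bfX)\le1/(q-1)$.

Put $A_0=C_\tau+14$. By Lemma~\ref{lem:ratio} and Lemma~\ref{lem:unif} with $H=G\cup G_0$, the ratio in \eqref{goal} is at most $q^{-(\alpha-9.5)k+(\alpha+C_\tau+3)m}$. Since $(\alpha-12.5)A_0\ge\alpha+C_\tau+6$ for $\alpha\ge14$, this proves \eqref{goal} when $k\ge A_0m$. By Lemma~\ref{lem:ratio}, it remains to show that
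\begin{equation}\label{goal2}
\ell(\wh\Omega_G)-\ell(K)\le-2(\alpha+C_\tau+6)\,m\log q/n\qquad\text{whenever }k<A_0m .
\end{equation}

So far (A1) has not been used. It implies that the eigenvalues of $\bar\Omega_0$ lie in $[\epsilon_0^2,\epsilon_0^{-2}]$. By Lemma~\ref{lem:est}(ii), $\|\wh\Sigma\|\le\mu:=2\epsilon_0^{-2}$ for large $C_\beta$. Let $D=D(K,\wh\Omega_G)$, and write $\wh\Omega_G-K=Z+F$ as in Lemma~\ref{lem:dec}. The matrix $F$ is supported on $G\cup G_0$ and the diagonal, so $\ip\Xi F=\ip{\Xi[N]}F$. Apply Lemma~\ref{lem:unif}(i) to the vectors $z_l$ and to the vectors $e_a+e_b$. This gives
\begin{equation}\label{noise}
|\ip\Xi Z|\le C\sqrt{c_0}\,\lambda\mu D,\qquad|\ip\Xi F|\le C\lambda\mu\,(Dk\log q/n)^{1/2}.
\end{equation}
Choose $c_0$ so that the first bound is at most $D/4$. Then \eqref{basic} yields
\begin{equation}\label{half}
\ell(\wh\Omega_G)-\ell(K)\le-D/2+C\lambda^2\mu^2A_0\,m\log q/n .
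\end{equation}
On the other hand, \eqref{good} and Lemma~\ref{lem:bias} give
\[
m\rho^2\le\|\wt K[M]\|_F^2\le800\lambda^2D+8\lambda^2(A_0+1)m/n .
\]
By (A2), the last term is at most $m\rho^2/2$ for large $C_\beta$. Therefore
\[
D\ge\frac{m\rho^2}{6400\Lambda^2}\ge\frac{C_\beta\,\alpha\,m\log q}{6400\,n}.
\]
Together with \eqref{half}, this proves \eqref{goal2} when $C_\beta$ is large in terms of $\epsilon_0$ and $C_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
As in the preceding proof, we may assume \eqref{good} and need only verify \eqref{goal2}. By \eqref{Ktilde}, each entry of $K-\wt K$ is at most $(s_0+1)\lambda/n$ in absolute value. This is at most $\rho/4$ by (B1) and (A2). Hence $\Theta=\wh\Omega_G-K$ satisfies $|\Theta_{ab}|\ge\rho/2$ on $M$.

Let $B=\wh\Omega_G+K$ and $T=B^{-1/2}\Theta B^{-1/2}$. Since $\wh\Omega_G=(B+\Theta)/2$ and $K=(B-\Theta)/2$,
\begin{equation}\label{mid}
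\ell(\wh\Omega_G)-\ell(K)=2\{\ell(B/2)-\ell(K)\}+\log\det(I-T^2)\le\frac{26k\log q}n-\|T\|_F^2 ,
\end{equation}
where we applied Lemma~\ref{lem:unif}(ii) to $B/2$. We have $B\preceq(\Theta^2)^{1/2}+2\lambda I$, and $\|T\|_F^2=\tr(\Theta B^{-1}\Theta B^{-1})$ is decreasing in $B$. So, if $\theta_i$ are the eigenvalues of $\Theta$,
\[
\|T\|_F^2\ge\sum_i\frac{\theta_i^2}{(|\theta_i|+2\lambda)^2}\ge\frac19J(\Theta),\qquad J(\Theta):=\sum_i\min(\theta_i^2/\lambda^2,1).
\]

Delete the vertices that meet more than $8A_0s_0$ edges of $N$. There are at most $2k/(8A_0s_0)\le m/(4s_0)$ of them, and they meet at most $m/4$ edges of $M$. The remaining principal submatrix $\Theta'$ contains at least $3m/2$ entries indexed by $M$. It has at most $t=(8A_0+1)s_0$ nonzero entries in each row and column. Its singular values are dominated by those of $\Theta$, so $J(\Theta)\ge J(\Theta')$.

Let $Q$ project onto the eigenvectors of $\Theta'$ whose eigenvalues exceed $\lambda$ in absolute value, and let $r=\tr Q$. Then $J(\Theta')=r+\|(I-Q)\Theta'\|_F^2/\lambda^2$. Call a column $w$ of $\Theta'$ \emph{good} if $\sum_{i:\,w_i\ne0}Q_{ii}\le1/2$. A good column satisfies $\|(I-Q)w\|^2\ge\|w\|^2/2$. At most $2tr$ columns are not good, and they contain at most $2trs_0$ entries indexed by $M$. Hence either $r\ge m/(4ts_0)$, or the good columns contain at least $m$ such entries. In both cases,
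\[
J(\Theta)\ge m\min\Big\{\frac1{4(8A_0+1)s_0^2},\ \frac{\rho^2}{32\Lambda^2}\Big\}\ge\frac{C_\beta\,\alpha\,m\log q}{4(8A_0+1)\,n},
\]
by (B1) and (A2). Substitution into \eqref{mid} proves \eqref{goal2} when $C_\beta$ is large in terms of $C_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Theorem~\ref{thm:main}, we may condition on $G=G_0$ and assume that $\wh G=G_0$. For $\Omega\in P_{G_0}$, each column of $\Omega-\Omega_0$ has at most $s_0$ nonzero entries, so $\|\Omega-\Omega_0\|_1\le\sqrt{s_0}\|\Omega-\Omega_0\|$. It is thus enough to treat the spectral norm. The posterior is equivariant under rescaling. At the cost of a factor $\epsilon_0^{-1}$, we may therefore assume that $\Omega_0$ has unit diagonal, and we work on the event of Lemma~\ref{lem:est}.

Under $W_{G_0}(n+\nu,(1+g)nS)$ the pairs $(\beta_j,\sigma_j^2)$ in \eqref{chol} are independent \citep{dawid1993,roverato2000}, with
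\[
r_j^2:=\frac{\wh\sigma_j^2}{\sigma_j^2}\sim\frac{\chi^2_{n+\nu+a_j}}{(1+g)n},\qquad\beta_j\mid\sigma_j^2\sim N\Big(\wh\beta_j,\ \frac{\sigma_j^2\,\Pi_{\pa(j)}}{(1+g)n}\Big).
\]
A posterior draw is therefore $\Omega=L^*L^{*T}$ with $L^*=\wh L\diag(r_j)-\Delta^*$. The columns of $\Delta^*$ are independent centered Gaussian vectors with covariances at most $(2\Lambda/n)I_{\pa(j)}$. The proof of Lemma~\ref{lem:est}(ii) shows that $\|\Delta^*\|\le C\sqrt\Lambda\,\eta_n$ and $\max_j|r_j^2-1|\le C\eta_n$ with posterior probability at least $1-2/q$. Hence $\|\Omega-K\|\le C\Lambda\eta_n$, and Lemma~\ref{lem:est}(ii) gives the first assertion.

The same representation shows that
\[
\bbE^\pi(\Omega\mid G_0,\bfX)=\frac1{(1+g)n}\sum_j\big\{(n+\nu+a_j)\wh L_j\wh L_j^T+\Pi_{\pa(j)}\big\}.
\]
Its spectral distance from $K$ is at most $\{g+(\nu+s_0)/n\}\|K\|+2\Lambda s_0/n\le C\Lambda\eta_n$.
\end{proof}

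\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $d=s-1$, and take $\lfloor p/s\rfloor$ disjoint stars with $d$ leaves each. Let $\Omega_*$ have unit diagonal and the value $w=1/(4\sqrt d)$ on every edge. By the Varshamov--Gilbert bound, there are at least $e^{d/8}$ vectors in $\{-1,1\}^d$ at mutual Hamming distance at least $d/4$. For each star and each such vector $\omega$, form a hypothesis by adding $\tau\omega$ to the edge values of that star. Here $d\tau^2=c_1(s+\log p)/n$ with $c_1\le1/64$. Then $\tau\le w/2$, so all hypotheses have eigenvalues in $[5/8,11/8]$ and belong to $\mathcal U(s)$.

Any two hypotheses differ by at least $\tau$ in at least $d/4$ entries of some column. Their distance is thus at least $\tau\sqrt d/2$ in the spectral norm and at least $\tau d/4$ in the matrix $\ell_1$-norm. The logarithm of their number is at least $\log\lfloor p/s\rfloor+d/8\ge c(s+\log p)$ for large $p$. The law of the sample under each has Kullback--Leibler divergence at most $Cnd\tau^2=Cc_1(s+\log p)$ from its law under $\Omega_*$. For small $c_1$, Fano's inequality gives both bounds.
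\end{proof}

For the two propositions, we use that $n\wh\sigma_j^2/\sigma^2(j\mid\pa(j))\sim\chi^2_{n-a_j}$ under any Gaussian law. We also use that $|\bbE\log\chi^2_{n-a}-\bbE\log\chi^2_{n-b}|\le C|a-b|/n$ for $a,b\le n/2$.

\begin{proof}[Proof of Proposition~\ref{prop:Lambda}]
Let $G'$ consist of the two cliques $A$ and $B$, and put $W=(n/2)\{\ell(\wh\Omega_{G_0})-\ell(\wh\Omega_{G'})\}\ge0$. The only nonzero canonical correlation between $A$ and $B$ is $\varrho=\rho t/(1-a+at)$. It satisfies $\varrho\le1/2$ and $\varrho\le3\rho t/(2\Lambda)$. Hence
\[
\bbE_0W\le-\frac n2\log(1-\varrho^2)+Ct^2\le\frac{3n\rho^2t^2}{2\Lambda^2}+Ct^2\le(0.075\,\alpha\log q+C)t^2 .
\]
Since $\alpha-4\ge0.7\alpha$, Markov's inequality gives $W\le(\alpha-4)t^2\log q$ with probability at least $4/5$ for large $n$. On this event, Lemma~\ref{lem:ratio} with $k=t^2$ and $m=0$ gives $\pi(G_0\mid\bfX)\le q^{-t^2}$.
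\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Let $G'$ be the path obtained by deleting one edge of $G_c$, and put $W=(n/2)\{\ell(\wh\Omega_{G_1})-\ell(\wh\Omega_{G'})\}\ge0$. Let $\Omega'\in P_{G'}$ have unit diagonal and entries $1/4$ on $G'$. The eigenvalues of $\Omega_0$ and $\Omega'$ are bounded above and below, and $\|\Omega_0-\Omega'\|_F\le C$. So $D(\Omega_0,\Omega')\le C$, and \eqref{proj} gives $\bbE_0W\le C(n+p)$. Therefore $W\le p\log q$ with probability tending to one.

A decomposable graph $G\supseteq G_c$ has at least $2p-3$ edges, as one sees by splitting the cycle along a chord and using induction. Thus $k=|G\setminus G'|\ge p-2$, and also $|G\setminus G_1|\le k$. Since $\Omega_0\in P_{G_1}$, Lemma~\ref{lem:unif} applies with $G_1$ in place of $G_0$. Combining it with Lemma~\ref{lem:ratio}, we get $\pi(G\mid\bfX)/\pi(G'\mid\bfX)\le e^Wq^{-(\alpha-9.5)k}$. There are at most $q^{2k}$ such graphs for each $k$. Hence, with probability tending to one,
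\[
\pi(G\supseteq G_c\mid\bfX)\le q^p\sum_{k\ge p-2}q^{-2.5k}\longrightarrow0 .
\]
If $G$ omits an edge of $G_c$, then every $\Omega\in P_G$ satisfies $\|\Omega-\Omega_0\|\ge1/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amos(1974)]{amos1974}
Amos, D.~E. (1974). Computation of modified Bessel functions and their ratios. \emph{Mathematics of Computation} 28, 239--251.

\bibitem[Bandeira and van Handel(2016)]{bandeira2016}
Bandeira, A.~S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Annals of Probability} 44, 2479--2506.

\bibitem[Banerjee and Ghosal(2014)]{banerjee2014}
Banerjee, S. and Ghosal, S. (2014). Posterior convergence rates for estimating large precision matrices using graphical models. \emph{Electronic Journal of Statistics} 8, 2111--2137.

\bibitem[Cai et~al.(2016)]{cai2016}
Cai, T.~T., Liu, W. and Zhou, H.~H. (2016). Estimating sparse precision matrix: Optimal rates of convergence and adaptive estimation. \emph{Annals of Statistics} 44, 455--488.

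\bibitem[Carvalho and Scott(2009)]{carvalho2009}
Carvalho, C.~M. and Scott, J.~G. (2009). Objective Bayesian model selection in Gaussian graphical models. \emph{Biometrika} 96, 497--512.

\bibitem[Cuculescu(1971)]{cuculescu1971}
Cuculescu, I. (1971). Martingales on von Neumann algebras. \emph{Journal of Multivariate Analysis} 1, 17--27.

\bibitem[Dawid and Lauritzen(1993)]{dawid1993}
Dawid, A.~P. and Lauritzen, S.~L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. \emph{Annals of Statistics} 21, 1272--1317.

\bibitem[Foygel and Drton(2010)]{foygel2010}
Foygel, R. and Drton, M. (2010). Extended Bayesian information criteria for Gaussian graphical models. \emph{Advances in Neural Information Processing Systems} 23. arXiv:1011.6640.

\bibitem[Lauritzen(1996)]{lauritzen1996}
Lauritzen, S.~L. (1996). \emph{Graphical Models}. Oxford University Press.

\bibitem[Lee and Cao(2020)]{leecao}
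Lee, K. and Cao, X. (2020). Bayesian inference for high-dimensional decomposable graphs. arXiv:2004.08102.

\bibitem[Lee et~al.(2019)]{lee2019}
Lee, K., Lee, J. and Lin, L. (2019). Minimax posterior convergence rates and model selection consistency in high-dimensional DAG models based on sparse Cholesky factors. \emph{Annals of Statistics} 47. arXiv:1811.06198.

\bibitem[Liu and Martin(2019)]{liu2019}
Liu, C. and Martin, R. (2019). An empirical $G$-Wishart prior for sparse high-dimensional Gaussian graphical models. arXiv:1912.03807.

\bibitem[Niu et~al.(2021)]{niu2021}
Niu, Y., Pati, D. and Mallick, B.~K. (2021). Bayesian graph selection consistency under model misspecification. \emph{Bernoulli} 27. arXiv:1901.04134.

\bibitem[Porteous(1989)]{porteous1989}
Porteous, B.~T. (1989). Stochastic inequalities relating a class of log-likelihood ratio statistics to their asymptotic $\chi^2$ distribution. \emph{Annals of Statistics} 17, 1723--1734.

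\bibitem[Ren et~al.(2015)]{ren2015}
Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H.~H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Annals of Statistics} 43, 991--1026.

\bibitem[Roverato(2000)]{roverato2000}
Roverato, A. (2000). Cholesky decomposition of a hyper inverse Wishart matrix. \emph{Biometrika} 87, 99--112.

\bibitem[Sarkar et~al.(2023)]{sarkar2023}
Sarkar, P., Khare, K., Ghosh, M. and Wand, M.~P. (2023). High-dimensional Bernstein von-Mises theorems for covariance and precision matrices. arXiv:2309.08556.

\bibitem[Wang et~al.(2010)]{wang2010}
Wang, W., Wainwright, M.~J. and Ramchandran, K. (2010). Information-theoretic bounds on model selection for Gaussian Markov random fields. \emph{IEEE International Symposium on Information Theory}, 1373--1377.

\bibitem[Wiesel et~al.(2010)]{wiesel2010}
Wiesel, A., Eldar, Y.~C. and Hero, A.~O. (2010). Covariance estimation in decomposable Gaussian graphical models. \emph{IEEE Transactions on Signal Processing} 58, 1482--1492.

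\bibitem[Xiang et~al.(2015)]{xiang2015}
Xiang, R., Khare, K. and Ghosh, M. (2015). High dimensional posterior convergence rates for decomposable graphical models. \emph{Electronic Journal of Statistics} 9, 2828--2854.

\bibitem[Zhou and Chang(2023)]{zhou2023}
Zhou, Q. and Chang, H. (2023). Complexity analysis of Bayesian learning of high-dimensional DAG models and their equivalence classes. \emph{Annals of Statistics} 51. arXiv:2101.04084.

\end{thebibliography}

\end{document}
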